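\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Prb}{Problem 1.4}

\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wht}{\widehat}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title{Embedding of groups and arbitrary equations over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a countable group $G$ and an integer $n$, we construct a 2-generated group $H\ge G$ with the following properties. A system of equations over $G$ that splits into at most $n$ one-variable blocks, each of arbitrary length, is solvable in $H$ only if it is solvable in $G$. Every proper subgroup of $H$ generated by $G$ and $n$ elements retracts onto $G$. A quadratic equation of any length is solvable in $G$ if and only if it is solvable in both $H$ and $G/[G,G]$. We also show that some embedding of $G$ into a 2-generated group preserves the solvability of all quadratic equations if and only if $G/[G,G]$ is 2-generated. This answers two questions of Cummins and Ivanov.
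\end{abstract}

\maketitle

\section{Introduction}

Every countable group is a subgroup of a 2-generated group, by the theorem of Higman, B. Neumann and H. Neumann \cite{HNN}. An equation with no solution in the smaller group may acquire one in the larger group. Our subject is the extent to which this can be prevented.

Let $G$ be a countable, possibly finite, group and let $G^{\ab}:=G/[G,G]$. An {\em equation} over $G$ has the form $W=1$, where $W$ is a word in elements of $G$ and in letters of $\X^{\pm1}$, and $\X$ is a set of variables. Its {\em length} is the number of occurrences of letters of $\X^{\pm1}$. It is {\em quadratic} if each of its variables occurs exactly twice, counting inverses. An invertible change of variables and a conjugation bring a quadratic equation to one of the standard forms
\begin{equation}\label{std}
\prod_{j=1}^{e/2}[x_j,y_j]\prod_{j=1}^{k}z_j^{-1}c_jz_j=1,
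\qquad
\prod_{j=1}^{e}x_j^2\prod_{j=1}^{k}z_j^{-1}c_jz_j=1,
\end{equation}
where $c_j\in G$, and $e\ge1$ in the second form, see \cite{CE}. We call $e$ the {\em Euler genus} of the equation.

Cummins and Ivanov \cite[Theorem 1.1]{CI} proved that, for each $n$, there is a 2-generated group $H\ge G$ such that every quadratic equation over $G$ of length at most $n$ that is solvable in $H$ is solvable in $G$. They asked whether the word ``quadratic'' can be removed, and whether the bound on the length of quadratic equations can be removed. We show that the first restriction is unnecessary, and that $G^{\ab}$ is the only obstruction to removing the second.

We work with any number $m\ge2$ of generators. A {\em block} is a word of any length, with any coefficients in $G$, that involves fewer than $m$ distinct variables. The {\em block length} of a finite system $W_1=1,\dots,W_k=1$ is the least total number of factors in factorizations of $W_1,\dots,W_k$ into blocks. It does not exceed the sum of the lengths of the equations.

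\begin{thm}\label{thm1}
Let $n\ge m\ge2$ be integers. Every countable group $G$ embeds into an $m$-generated group $H$ that has all of the following properties.

$\rm(a)$ Every finite system over $G$ of block length at most $n$ that is solvable in $H$ is solvable in $G$. In particular, this holds for every equation of length at most $n$.

$\rm(b)$ If a finite or infinite system over $G$ in $k\le n$ variables has a solution $(t_1,\dots,t_k)$ in $H$ with $\langle G,t_1,\dots,t_k\rangle\ne H$, then it is solvable in $G$. The condition $\langle G,t_1,\dots,t_k\rangle\ne H$ always holds when $k<m$.

$\rm(c)$ A quadratic equation over $G$, of any length, is solvable in $G$ if and only if it is solvable in both $H$ and $G^{\ab}$. If its Euler genus is at most $n$, then solvability in $H$ suffices.

$\rm(d)$ If $G^{\ab}$ is $m$-generated, then every quadratic equation over $G$ that is solvable in $H$ is solvable in $G$.
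\end{thm}

For example, when $m=2$, part (a) covers the equations $x_1^{k_1}c_1\cdots x_n^{k_n}c_n=1$ for all exponents at once, where the $x_j$ need not be distinct. By part (c), every element of $[G,G]$ has the same commutator length in $G$ and in $H$.

Parts (a) and (b) come from a stronger property, which lifts solutions to a free product. Let $F$ be the free group on $h_1,\dots,h_m$. Call a subgroup $L\le H$ {\em admissible} if $L=\langle G,t_1,\dots,t_k\rangle$, where $k\le n$ and either $L\ne H$ or $k<m$.

\begin{thm}\label{thm2}
The group $H$ of Theorem~\ref{thm1} can be chosen together with an epimorphism $\eta:G*F\to H$, identical on $G$, so that the following hold.

$\rm(a)$ Given at most $n$ admissible subgroups $L_j$ and at most $n$ pairs $(u_j,v_j)$ of elements of $H$, there is a map $\sigma:H\to G*F$, identical on $G$, such that $\eta\sigma=\mathrm{id}_H$, the restriction of $\sigma$ to each $L_j$ is a homomorphism, and $\sigma(u_jv_j)=\sigma(u_j)\sigma(v_j)$ for each pair.

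$\rm(b)$ If $G$ is finitely presented, then so is $H$.
\end{thm}

The next result shows that Theorem~\ref{thm1} is sharp in several respects. The hypothesis of part (d) is necessary, so the bound $n$ in part (a) cannot be omitted. Blocks with $m$ variables cannot be allowed, and neither can generating solutions in part (b). Finally, part (c) fails if variables may occur three times.

\begin{thm}\label{thm3}
Let $m\ge2$ and let $H$ be any $m$-generated group containing $G$.

$\rm(a)$ If $G^{\ab}$ is not $m$-generated, then some quadratic equation over $G$ is solvable in $H$ but not in $G$.

$\rm(b)$ If $G$ is a sufficiently large finite direct power of $A_5$, then some equation $w(x_1,\dots,x_m)=g$, $g\in G$, is solvable in $H$ and in $G^{\ab}$ but not in $G$.

$\rm(c)$ If $G$ has exponent $3$ and $[G,G]$ is sufficiently large, then some equation $x_1^3\cdots x_k^3=g$, $g\in G$, is solvable in $H$ and in $G^{\ab}$ but not in $G$.
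\end{thm}

We do not settle the following question.

\begin{Prb}
Can the restriction $k\le n$ in Theorem~\ref{thm1}(b) be removed?
\end{Prb}

Let us indicate the earlier work on which we build. Lifting solutions by means of canonical representatives, with a parameter chosen by the pigeonhole principle, is an idea of Rips and Sela \cite{RS}. Solutions of a fixed system were lifted from random groups by Kharlampovich and Sklinos \cite{KS}, and from small cancellation quotients of torsion-free hyperbolic groups by Coulon, Fournier-Facio and Ho \cite{CFH}. In the latter theorem the small cancellation constants depend on the system. Here $G$ is arbitrary, and a single quotient has to serve for systems of unbounded length.

Section 4 adapts the method of Arzhantseva and Ol'shanskii \cite{AO} and Arzhantseva \cite{Ar}, who showed that certain subgroups of generic groups are free. Theorem~\ref{thm1}(b) is a relative counterpart of their results. Lemma~\ref{gate}(b) is modelled on the projection axioms of \cite{BBFS}. The use of surfaces for quadratic equations goes back to Schupp \cite{Sch} and Culler \cite{Cu}. Relations of the form $g_i=V_i$, and an Euler characteristic count that excludes them from surfaces of small complexity, are used in \cite{CI}. Our additional step is to allow these relations on the surface and to spend the genus that they force on solving the equation in $G$.

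\section{Group Presentations and Diagrams}

Fix $n\ge m\ge2$ and a generating sequence $g_1,g_2,\dots$ of $G$ with at least $m$ terms. It may contain repeated or trivial terms, and we take it to be finite if $G$ is finitely generated. If $G^{\ab}$ is $m$-generated, we arrange that $g_1,\dots,g_m$ generate $G^{\ab}$ and choose words $U_i\in F$ with $U_i(g_1,\dots,g_m)\in g_i[G,G]$. Otherwise the $U_i\in F$ are arbitrary. In both cases we take $U_s:=h_s$ for $s\le m$.

Let $G^2$ be the subgroup of $G$ generated by all squares.

\begin{lem}\label{cost}
There are positive integers $d_1,d_2,\dots$ with the following property. Let $u$ be a product of $b$ factors that are conjugate in $G$ to $g_{i_1}^{\pm1},\dots,g_{i_b}^{\pm1}$, and let $d:=d_{i_1}+\dots+d_{i_b}$. If $u\in[G,G]$, then $u$ is a product of $d$ commutators. If $u\in G^2$, then $u$ is a product of $d$ squares.
\end{lem}

\begin{proof}
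We may treat the two claims separately and take the larger value of each $d_i$. Let $B$ be $[G,G]$ or $G^2$, and let $\|\cdot\|$ be the commutator length or the square length on $B$, resp. Every commutator has length at most 3, so $G/B$ is abelian.

Suppose that $d_1,\dots,d_{i-1}$ work for products with indices less than $i$. Let $q$ be the order of $g_i$ modulo $B\langle g_1,\dots,g_{i-1}\rangle$. If $q=\infty$, put $d_i:=3$. Otherwise write $g_i^q=vw$, where $v\in B$ and $w=g_{j_1}^{\pm1}\cdots g_{j_k}^{\pm1}$ has all indices less than $i$, and put $d_i:=3+\|v\|+d_{j_1}+\dots+d_{j_k}$.

Let $u\in B$ have indices at most $i$, with $r$ factors of index $i$. Move these factors to the front, conjugating the others. We obtain $u=cg_i^fu'$, where $c$ is a product of $r$ commutators, $|f|\le r$, and $u'$ is a product of conjugates of the remaining factors. If $q=\infty$, then $f=0$ and the induction hypothesis applies to $u'$. Otherwise $q$ divides $f$, and $g_i^f$ is a product of at most $r$ conjugates of $v^{\pm1}$ followed by $w^{f/q}$. The induction hypothesis, applied to $w^{f/q}u'\in B$, gives the required bound.
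\end{proof}

Put $\nu:=6n$. Let $F_0$ be the intersection of the kernels of all actions of $F$ on at most $\nu$ points, and let $F_1:=F_0\cap[F,F]$. Subscripts of the letters $h_s$ are read modulo $m$. A {\em standard word} is a word $h_1^{z_1}h_2^{z_2}\cdots h_r^{z_r}$ in which $m$ divides $r$ and all $z_j\ne0$. The powers $h_j^{z_j}$ are its {\em syllables}.

\begin{lem}\label{tail}
There is $\tau=\tau(m,n)$ such that every coset of $F_1$ in $F$ contains a standard word with $\tau$ syllables.
\end{lem}

\begin{proof}
The index $f$ of $F_0$ in $F$ is finite, so $F_1$ has finite index in $[F,F]$. Hence every coset contains an element $ch_1^{b_1}\cdots h_m^{b_m}$, where $c$ lies in a fixed finite set. These elements can all be written as $h_1^{z_1}\cdots h_\tau^{z_\tau}$, for one multiple $\tau\ge2m$ of $m$, if zero exponents are allowed. The coset is unchanged if we add to the exponents multiples of $f$ whose sum is zero for each generator. In this way we can make all exponents nonzero.
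\end{proof}

Put $\kappa:=m\nu+1$. For an integer $\ell\ge\tau+m$, set
$$
p:=12\ell,\qquad \e:=\frac1{10^4np},\qquad
\delta:=\bigl(1-(2\nu)^{-\kappa}\bigr)^{\lfloor\ell/\kappa\rfloor}.
$$
Since $\delta$ decays exponentially in $\ell$, we can fix $\ell$ so that
\begin{equation}\label{del}
4m\nu\delta\le\e .
\end{equation}
Choose pairwise disjoint sets $I_i$ of $K_i$ consecutive positive integers, where
\begin{equation}\label{Ki}
2\nu\mid K_i,\qquad K_i\ge10^7n^2p^2d_i .
\end{equation}

By de Bruijn's theorem \cite{dB}, there is a sequence $z_1,z_2,\dots$ of $K_i^\ell+\ell-1$ elements of $I_i$ in which every element of $I_i^\ell$ occurs exactly once as a string of consecutive terms. Call $h_1^{z_1}h_2^{z_2}\cdots$ the $i$th {\em body}. By Lemma~\ref{tail}, appending fewer than $\tau+m$ syllables turns it into a standard word $V_i\in U_iF_1$. Define
\begin{equation}\label{pres}
P:=G*F,\qquad R_i:=g_i^{-1}V_i,\qquad H:=P/\langle\!\langle R_1,R_2,\dots\rangle\!\rangle ,
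\end{equation}
and let $\eta:P\to H$ be the quotient map. Clearly, $\eta(F)=H$.

We regard $P$ as the free product of $P_0:=G$ and $P_s:=\langle h_s\rangle$, $s=1,\dots,m$. Then $R_i$ is a cyclically reduced sequence of syllables, with $g_i^{-1}$ omitted if it is trivial. In each of the cyclic words $R_i$ and $V_i$, the syllables outside the body form a string of at most $\ell$ syllables, called the {\em tail}.

\begin{lem}\label{piece}
A string of $5\ell$ syllables occurs in at most one of the bi-infinite periodic words with periods $R_1^{\pm1},R_2^{\pm1},\dots$, and in at most one place modulo the period. The same holds for the periods $V_1^{\pm1},V_2^{\pm1},\dots$.
\end{lem}

\begin{proof}
Consider two occurrences. Each meets at most one tail. Deleting from the string the syllables that lie in a tail in either occurrence leaves at least $3\ell$ syllables in at most three intervals. So some $\ell$ consecutive syllables lie in a body in both occurrences. Their exponents determine the index $i$, the sign and the place.
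\end{proof}

Thus \eqref{pres} satisfies $C'(1/6)$ over the free product, and each $P_s$ embeds in $H$ by \cite[Chapter V, Corollary 9.4]{LS}. We identify $P_s$ with its image.

Let $T$ be the Bass--Serre tree of $P$. It has {\em white} vertices $w\in P$, {\em colored} vertices $wP_s$, and an edge joining $w$ to each $wP_s$. The kernel of $\eta$ acts freely on $T$. So $T$ is the universal cover of the quotient graph $\Gamma$, whose vertices are the elements $h\in H$ and the cosets $hP_s$. In both graphs, $o$ denotes the vertex $P_0$. A reduced path reads one syllable at each of its interior colored vertices.

Let $C_i$ be the cycle that spells $R_i$ in this manner. Its length $\lambda_i$ is at least $2K_i^\ell$, and its vertices are called {\em positions}. For each $h\in H$ and each $i$, attach a {\em face} to $\Gamma$ along the immersion $C_i\to\Gamma$ that starts at $h$. The resulting 2-complex is simply connected, and $H$ acts on it. For a face $\Pi$, we write $\partial\Pi$ for its copy of $C_i$. Distances between positions are always measured in $C_i$. Lemma~\ref{piece} implies the following property.

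\begin{enumerate}
\item[(P)] A reduced path of length at least $p$ in $\Gamma$ lifts to $\partial\Pi$ for at most one face $\Pi$, and in at most one way. The resulting path in $C_i$ is the same for all $H$-translates of the given path.
\end{enumerate}

A {\em run} of a reduced path $\gamma$ on a face $\Pi$ is a maximal subpath of $\gamma$ that lifts to $\partial\Pi$ and has length at least $p$. By (P), distinct runs overlap in fewer than $p$ edges of $\gamma$, so they are linearly ordered along $\gamma$. A path is {\em good} if it is reduced and each of its runs on a face $\Pi$ has length at most $|\partial\Pi|-100p$. Geodesics of $\Gamma$ are good, because their runs have length at most $|\partial\Pi|/2$.

\begin{lem}\label{ladder}
Let $\gamma,\gamma'$ be good paths from $x$ to $y$. Then
$$
\gamma=c_0a_1c_1\cdots a_kc_k,\qquad \gamma'=c_0b_1c_1\cdots b_kc_k ,
$$
and there are paths $t_0,\dots,t_k$ of length less than $p$ such that $a_jt_jb_j^{-1}t_{j-1}^{-1}$ bounds a face $\Pi_j$. The paths $t_0,t_k$ are empty and, for each $j$, one of $c_j,t_j$ is empty. Moreover, the following are true.

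$\rm(a)$ $|a_j|\ge98p$. The runs $\bar a_j$ of $\gamma$ that contain the $a_j$ are distinct, do not enter $c_0,\dots,c_k$, and extend the $a_j$ by fewer than $p$ edges at each end. The same holds for the $b_j$ and the runs $\bar b_j$ of $\gamma'$.

$\rm(b)$ For every other run $r$ of $\gamma$ with $|r|\ge3p$, there is a run $r'$ of $\gamma'$ on the same face such that $r,r'$ meet some $c_j$ in the same subpath and extend it by fewer than $p$ edges at each end.
\end{lem}

\begin{proof}
Take a disk diagram of least area with boundary $\gamma(\gamma')^{-1}$. By (P), its interior arcs are shorter than $p$. By \cite[Theorem 9.4]{MW}, a $C'(1/6)$ disk diagram is a vertex, a single face or a ladder, or else it has at least three spurs and shells altogether. Here a ladder is a chain of edges and faces in which only consecutive members meet. A spur is an edge ending in a vertex of degree 1. A shell is a face whose boundary consists of a subpath of the boundary of the diagram, called its outer path, and at most three interior arcs.

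Since $\gamma,\gamma'$ are good, the tip of every spur, and an interior point of the outer path of every shell, is one of the two junctions of $\gamma$ and $\gamma'$. This excludes the last case, and it shows that the two end cells of a ladder contain the two junctions. The factorizations follow.

(a) We have $|a_j|\ge|\partial\Pi_j|-|b_j|-2p\ge98p$. If $c_j$ is nonempty, then $\bar a_j$ stops at the end of $a_j$ because $b_jc_j$ is reduced. If $t_j$ is nonempty, it stops there because $t_j^{-1}a_{j+1}$ is reduced. Suppose that both are empty and $j<k$. If $\bar a_j=\bar a_{j+1}$, then $b_jb_{j+1}$ lifts to $\partial\Pi_j$ and has length at least $2|\partial\Pi_j|-|a_ja_{j+1}|-2p>|\partial\Pi_j|$, which is impossible. Hence $\bar a_j$ contains fewer than $p$ edges of $a_{j+1}$. The other claims are symmetric.

(b) The run $r$ shares fewer than $p$ edges with each $a_j$. So it consists of a subpath of some $c_j$, of length greater than $p$, and fewer than $p$ further edges at each end. Let $r'$ be the run of $\gamma'$ containing this subpath. By (a), it is none of the $\bar b_j$, so it has the same description.
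\end{proof}

We call $\bar b_j$ the {\em partner} of $\bar a_j$, and $r'$ the partner of $r$. Passing to partners is injective and preserves the order of runs. Corresponding ends of partners are at distance less than $3p$ on their common face.

\section{Canonical Paths}

Form a graph $\wht\Gamma$ from $\Gamma$ by adding, for every face $\Pi$, a new vertex, also denoted $\Pi$, and an edge of length $2p$ from this vertex to the image of each position of $\partial\Pi$. Fix an ordering of the positions of each $C_i$. For a vertex $x\ne\Pi$ of $\wht\Gamma$, consider all positions through which shortest paths from $x$ enter the vertex $\Pi$. Let $\pi_\Pi(x)$ be the first of them. This definition is $H$-equivariant.

A run is {\em long} if its length is at least $20p$.

\begin{lem}\label{gate}
Let $\gamma$ be a good path from $x$ to $y$.

$\rm(a)$ If $r$ is a long run of $\gamma$ on $\Pi$, then $\pi_\Pi(x)$ and $\pi_\Pi(y)$ are within $4p$ of the initial and the terminal position of $r$, resp.

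$\rm(b)$ If a long run of $\gamma$ on $\Pi$ precedes a long run on $\Pi'$, then $\Pi\ne\Pi'$, $\pi_{\Pi'}(x)=\pi_{\Pi'}(\Pi)$ and $\pi_\Pi(y)=\pi_\Pi(\Pi')$.
\end{lem}

\begin{proof}
Let $\wht\gamma$ be any shortest path from $x$ to $y$ in $\wht\Gamma$. Replace each passage through a new vertex $\Pi_j$ by a shortest arc $q_j$ of $\partial\Pi_j$ between the positions of entry and exit. We get a path $f_0q_1f_1\cdots q_kf_k$ in $\Gamma$. The faces $\Pi_j$ are distinct, and $4p\le|q_j|\le|\partial\Pi_j|/2$.

A nonempty $f_j$ cannot begin along $\partial\Pi_j$ or end along $\partial\Pi_{j+1}$, since $\wht\gamma$ could then be shortened. If $f_j$ is empty, fewer than $p$ edges of $q_j$ cancel against $q_{j+1}$, by (P). Let $\gamma'$ be the reduced path that results from these cancellations. More than $2p$ edges of each $q_j$ survive, and they lie in a run of $\gamma'$ whose ends are within $p$ of the ends of $q_j$. Any other run of $\gamma'$ is shorter than $6p$: it has at most $4p$ edges in one $f_j$ and fewer than $p$ edges in each neighboring arc. Hence $\gamma'$ is good.

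By Lemma~\ref{ladder}, the partner of a long run of $\gamma$ has length at least $18p$, so it is the run arising from some $q_j$. Thus $\wht\gamma$ visits the faces of the long runs of $\gamma$ in their order. It enters and leaves each of them within $4p$ of the ends of the run.

This holds for every $\wht\gamma$, and any subpath of $\wht\gamma$ may be replaced by another shortest path with the same ends. Part (a) follows. In part (b), the shortest paths from $x$ to $\Pi'$ are therefore exactly the concatenations of shortest paths from $x$ to $\Pi$ and from $\Pi$ to $\Pi'$. This gives the first equality, and the second is symmetric.
\end{proof}

A {\em cut} $\omega$ is a choice of one edge in each cycle $C_i$. It marks a {\em cut edge} in the boundary of every face.

Let $r$ be a long run on $\Pi$ of a good path $\gamma$ from $x$ to $y$. Moving the ends of $r$ by at most $4p$ gives an arc $r^*$ of $\partial\Pi$ from $\pi_\Pi(x)$ to $\pi_\Pi(y)$. Call $r$ {\em active} if $|r^*|\ge40p$ and $r^*$ contains the cut edge.

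In every active run $r$, choose a vertex at distance at least $p$ from both ends of $r$, and insert there the loop that goes once around $\partial\Pi$ in the direction opposite to $r$. Denote the resulting path by $\gamma^\omega$. The eligible vertices of $r$ lie in no other run, and sliding a loop along its run only changes the path by backtracking. So the homotopy class of $\gamma^\omega$ does not depend on the chosen vertices. Homotopies, denoted $\simeq$, take place in the graph $\Gamma$ and fix endpoints.

\begin{lem}\label{inv}
The homotopy class of $\gamma^\omega$ depends only on $\omega$ and on the endpoints of the good path $\gamma$.
\end{lem}

\begin{proof}
Let $\gamma,\gamma'$ be as in Lemma~\ref{ladder}. An active run has length at least $32p$, so its partner is long. For long partners $r,r'$ as in Lemma~\ref{ladder}(b), we have $r^*=(r')^*$. Hence one is active exactly when the other is, and their loops can be inserted at the same vertex of $c_j$.

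The arcs $\bar a_j^*$ and $\bar b_j^*$ have the same ends and opposite directions, and their lengths lie between $90p$ and $|\partial\Pi_j|-92p$. So they are complementary, and exactly one of $\bar a_j,\bar b_j$ is active. In the first case, $a_j$ becomes homotopic to $t_{j-1}b_jt_j^{-1}$ and $b_j$ is unchanged. In the second case, $b_j$ becomes homotopic to $t_{j-1}^{-1}a_jt_j$ and $a_j$ is unchanged. In both cases, the modified subpaths satisfy $a_j^\omega\simeq t_{j-1}b_j^\omega t_j^{-1}$. Multiplying along $\gamma$, we obtain $\gamma^\omega\simeq(\gamma')^\omega$.
\end{proof}

Denote this homotopy class by $[x,y]_\omega$. By construction,
$$
[y,x]_\omega=[x,y]_\omega^{-1},\qquad [hx,hy]_\omega=h[x,y]_\omega\quad(h\in H).
$$

A {\em marked tree} is a tree $Y$ with an immersion into $\Gamma$ and a set of vertices, called {\em nodes}, that contains all vertices of degree other than 2 and divides $Y$ into finite paths, called {\em segments}. Terms defined for paths in $\Gamma$ apply to paths in $Y$ via the immersion. We call $Y$ {\em good} if all its reduced paths are good.

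A position of $C_i$ is {\em nodal} for $Y$ if some path of length $p$ in $Y$ that is reduced and starts at a node lifts to the boundary of a face starting at this position. A position is {\em special} if it is nodal, or if it is an end of the first or the last long run of a segment.

\begin{lem}\label{tree}
Let $Y$ be a good marked tree. Suppose that, in every $C_i$, the cut edge is at distance at least $70p$ from all special positions. Then $[x,y]_\omega[y,z]_\omega=[x,z]_\omega$ for the images of any nodes $x,y,z$.
\end{lem}

\begin{proof}
Call a long run of a segment {\em ordinary} if it is neither the first nor the last long run of that segment. An ordinary run $r$ does not reach the ends of its segment, so it is a run of every reduced path containing the segment. By Lemma~\ref{gate}(b), applied to $r$ and its neighbors in the segment, $r^*$ is the same for all such paths. So whether $r$ is active depends only on the segment.

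Now let $r$ be a long run, not ordinary, of a reduced path between nodes, and let $v$ be an end of $r$. If $r$ has a node within $20p$ of $v$, then the position of this node is nodal. Otherwise $v$ is an end of a long run of a segment, and this run must be first or last. In both cases, $v$ is within $20p$ of a special position, and hence at least $50p$ away from the cut edge. Therefore $r$ is active exactly when it contains the cut edge. In that case $r$ has at least $50p$ edges on each side of the cut edge, and we insert the loop at an end of this edge.

Let $c$ be the median of $x,y,z$ in $Y$; it is a node. The leg from $x$ to $c$ lies in the paths from $x$ to $y$ and from $x$ to $z$. We claim that it receives the same loops in both paths. For ordinary runs this was shown above. Suppose that an edge $f$ of the leg is the cut edge of a long run of one path that is not ordinary. Then $f$ and the preceding $50p$ edges lie in the leg. So they lie in a long run of the other path, on the same face. This run is not ordinary either, since an ordinary run in the leg is a run of both paths. Hence it receives the same loop at $f$.

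The same applies to the other legs. If $\alpha_x,\alpha_y,\alpha_z$ are the modified legs, directed towards $c$, then the three classes are represented by $\alpha_x\alpha_y^{-1}$, $\alpha_y\alpha_z^{-1}$ and $\alpha_x\alpha_z^{-1}$.
\end{proof}

\begin{lem}\label{tripod}
Any three vertices $x,y,z$ of $\Gamma$ are images of nodes of a good marked tree with at most $24$ special positions.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $y$, and let $\beta$ be a shortest path from $z$ to $\gamma$, ending at $c$. These paths form a possibly degenerate tripod with nodes $x,y,z,c$. Consider a run on $\Pi$ with $a>0$ edges in $\beta$ and $b>0$ edges in $\gamma$. Then $a,b\le|\partial\Pi|/2$. The complementary arc of $\partial\Pi$ joins the end of the run on $\beta$ to $\gamma$, so $a\le|\partial\Pi|-a-b$. Hence $a+b\le\frac34|\partial\Pi|$, and the tripod is good. It has at most $4\cdot3$ nodal positions and at most $3\cdot4$ other special positions.
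\end{proof}

\section{Subgroup Graphs}

Let $L=\langle G,t_1,\dots,t_k\rangle\ne G$ be admissible, where $k\le n$ and either $L\ne H$ or $k<m$. Consider a subgroup $M=\langle G,w_1,\dots,w_k\rangle$ of $P$ with $\eta(M)=L$. Let $Y$ be the subtree of $T$ spanned by the orbit $Mo$. The graph $\Theta:=M\backslash Y$ is finite, and we choose $M$ so that $\Theta$ has the least number of edges.

We use the usual description of $M$ by the graph of groups $\Theta$, whose edge groups are trivial. The white vertices of $\Theta$ form a subset $\Omega$ of the right $P$-set $M\backslash P$. A colored vertex $v$ is a $P_s$-orbit in $M\backslash P$. Choose a point $\xi_v$ of this orbit, taking $\xi_v=M$ for the base vertex, which is the image of $o$. The group of $v$ is the stabilizer of $\xi_v$ in $P_s$. An edge from $\xi\in\Omega$ to $v$ is labelled by an element $a\in P_s$ with $\xi a=\xi_v$. Then $M$ consists of the labels of closed paths at the base vertex, where elements of the vertex groups may be inserted along the way.

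Call a vertex of $\Theta$ {\em singular} if it is the base vertex, has a nontrivial group, or has degree at least 3. All other vertices have degree 2. Taking the preimages of singular vertices as nodes makes $Y$ a marked tree.

Let $\beta$ be the first Betti number of $\Theta$. We have $M=G*Q$, where $Q$ is the free product of a free group of rank $\beta$ and the groups of the nonbase vertices. The group $Q$ is $k$-generated. By Grushko's theorem,
\begin{equation}\label{gru}
\beta+(\text{sum of the ranks of the groups of nonbase vertices})\le k .
\end{equation}
Suppose that $j$ vertices are the base vertex or have a nontrivial group, and that there are $j'$ other singular vertices. The singular vertices divide $\Theta$ into $E=j+j'+\beta-1$ arcs, and $2E\ge j+3j'$. Hence $E\le2j+3\beta-3\le3n$.

Thus $Y$ has at most $3n$ orbits of segments, and every vertex of $\Theta$ has degree at most $\nu=6n$. Also, the set $\Omega_0$ of white vertices that are singular or adjacent to a singular vertex has at most $\nu$ elements.

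\begin{lem}\label{nodal}
At most $\e\lambda_i$ positions of $C_i$ are nodal for $Y$.
\end{lem}

\begin{proof}
First we show that every $F$-orbit in $M\backslash P$ has more than $\nu$ points. Otherwise a conjugate of $M$ contains a subgroup of index at most $\nu$ in $F$. Then the image of $M$ under the natural map $P\to F\to\mathbb Z^m$ has finite index, so $k\ge m$. Also, $L$ has index at most $\nu$ in $H$, so $F_0$ acts trivially on its cosets. For $s\le m$, we have $V_s\in h_sF_0$ and $\eta(V_s)=g_s\in L$, whence $h_s\in L$. Thus $L=H$ and $k\ge m$, contrary to our assumption.

Call a word {\em readable from} $\xi\in\Omega$ if $\xi u\in\Omega$ for every initial string $u$ of its syllables. Fix $s$ and a sign, and consider the random word
\begin{equation}\label{rw}
h_s^{\pm z_1}h_{s\pm1}^{\pm z_2}h_{s\pm2}^{\pm z_3}\cdots ,
\end{equation}
where the $z_j$ are independent and uniform in $I_i$.

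An orbit of a generator $h_t$ meets $\Omega$ in at most $\nu$ points, by the bound on degrees. Call the orbit {\em small} if it has at most $2\nu$ points. Recall that $2\nu\mid K_i$. So a random step in a small orbit reaches each point of the orbit with probability at least $1/(2\nu)$. A random step in any other orbit leaves $\Omega$ with probability at least $1/2$.

Suppose that all words \eqref{rw} with $\kappa=m\nu+1$ syllables are readable from $\xi$. Then all orbits in which steps are made are small. Let $B_j$ be the set of points reached after $j$ steps. For $j<\kappa$, we have $B_{j+1}=B_j\langle h_{s\pm j}\rangle\supseteq B_j$. We also have $B_j\subseteq\Omega_0$, because the colored vertex used in the next step has degree at least $K_i$ in $Y$ and is therefore a node. Hence two consecutive sets among $B_0,B_m,\dots,B_{m\nu}$ coincide. This gives a nonempty $F$-invariant set with at most $\nu$ points, a contradiction.

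So, for every $\xi\in\Omega$, some word \eqref{rw} with $\kappa$ syllables leaves $\Omega$. Follow its trajectory until it leaves $\Omega$ or is about to use an orbit that is not small. The two estimates above show that a random word leaves $\Omega$ within $\kappa$ steps with probability at least $(2\nu)^{-\kappa}$. This holds for every $\xi$ and $s$. Therefore at most $\delta K_i^\ell$ words \eqref{rw} with $\ell$ syllables are readable from a given point.

At most $3p$ positions of $C_i$ lie within $p$ of the tail. Consider a path of length $p$ which shows that some other position is nodal. Its first white vertex projects to a point $\xi\in\Omega_0$, and the next $\ell$ syllables form a word \eqref{rw} readable from $\xi$. By the de Bruijn property, this word leaves at most two choices for the position. There are at most $\nu$ choices of $\xi$ and $2m$ choices of $s$ and the sign. By \eqref{del} and \eqref{Ki}, the number of nodal positions is at most
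$$
3p+4m\nu\delta K_i^\ell\le3p+\tfrac12\e\lambda_i\le\e\lambda_i . \qedhere
$$
\end{proof}

\begin{lem}\label{good}
The marked tree $Y$ is good and has at most $2\e\lambda_i$ special positions in $C_i$.
\end{lem}

\begin{proof}
Each orbit of segments contributes at most four ends of first or last long runs. Since $12n\le\e\lambda_i$, the second claim follows from Lemma~\ref{nodal}.

Suppose that $Y$ is not good. Then it contains a reduced path $q$ with white ends that lifts to an arc of some $C_i$ and satisfies $\lambda_i-100p-2\le|q|<\lambda_i$. The nodes on $q$ occupy distinct nodal positions, so they divide $q$ into at most $2\e\lambda_i$ parts. The longest part $q'$ has length at least $1/(4\e)\ge2500p$.

Each part projects into one arc of $\Theta$ without repeating an edge. The images of two different parts share fewer than $p$ edges. Otherwise an element of $M$ would identify two subpaths of $q$ of length $p$ that occupy different places in $C_i$, contrary to (P). All parts except the first and the last cover whole arcs. So at most two other parts share edges with the image of $q'$, each in a subpath shorter than $p$. It follows that $q=q_1q_2q_3$, where $q_2$ has white ends, contains no nodes, has length greater than $200p$, and its image shares no edge with the images of $q_1,q_3$.

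We use the same letters for these images in $\Theta$. Attach to $\Theta$ a new path $q_4$, with trivial vertex groups, that goes from the end of $q$ to its beginning and spells the rest of $C_i$. Then $|q_4|\le100p+2$, and the label of $qq_4$ is trivial in $H$. Now delete the interior of $q_2$.

Every passage through $q_2$ can be replaced by $q_1^{-1}q_4^{-1}q_3^{-1}$, and every passage through $q_4$ by $q^{-1}$, without changing labels in $H$. So the new graph is connected and defines a subgroup $M'\le P$ with $\eta(M')=L$. The Betti number and the nontrivial vertex groups have not changed. By \eqref{gru}, $M'$ is generated by $G$ and $k$ elements. The paths from the base vertex of the new graph trace out an $M'$-invariant subtree of $T$ that contains $o$. It has fewer orbits of edges than $\Theta$ has edges, because $|q_4|<|q_2|$. This contradicts the choice of $M$.
\end{proof}

\section{Proofs of Theorems}

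In the first two proofs, $H$ is the group \eqref{pres}. We have seen that it is $m$-generated and contains $G$.
\medskip

{\em Proof of Theorem \ref{thm2}.} (a) Let $\omega$ be a cut and let $u\in H$. Lift $[o,uo]_\omega$ to $T$, starting at $o$. The kernel of $\eta$ acts simply transitively on the fiber over $uo$. So there is a unique $\sigma(u)\in\eta^{-1}(u)$ such that the lift ends at $\sigma(u)o$. Clearly, $\sigma$ is identical on $G$. By equivariance, the equality
\begin{equation}\label{coc}
[o,uo]_\omega[uo,uvo]_\omega=[o,uvo]_\omega
\end{equation}
implies that $\sigma(uv)=\sigma(u)\sigma(v)$.

For each $L_j\ne G$, take the good marked tree of Lemma~\ref{good}. All vertices $uo$, $u\in L_j$, are images of its nodes. For each pair $(u_j,v_j)$, take the tree given by Lemma~\ref{tripod} for $o,u_jo,u_jv_jo$. We have at most $2n$ trees, each with at most $2\e\lambda_i$ special positions in $C_i$. The number of edges of $C_i$ within $70p$ of one of these positions is at most
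$$
2n\cdot2\e\lambda_i\cdot150p<\lambda_i .
$$
So one cut $\omega$ satisfies the hypothesis of Lemma~\ref{tree} for all these trees. Then \eqref{coc} holds for each given pair and for all $u,v\in L_j$, as required.

(b) If $G$ is finitely presented, there are only finitely many $R_i$. \qed
\medskip

{\em Proof of Theorem \ref{thm1}.} Let $\rho:P\to G$ be the retraction that kills $F$.

(a) Factor the words of the system into at most $n$ blocks, and let $t$ be a solution in $H$. The values of the variables of each block generate, together with $G$, an admissible subgroup. Apply Theorem~\ref{thm2}(a) to these subgroups and to all pairs $(B_1(t)\cdots B_{j-1}(t),B_j(t))$, where $W=B_1\cdots B_r$ is one of the factorizations. Then
$$
W(\sigma(t))=\prod_jB_j(\sigma(t))=\prod_j\sigma(B_j(t))=\sigma(W(t))=1
$$
for every equation $W=1$ of the system. Hence $\rho\sigma(t)$ is a solution in $G$.

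(b) If $L=\langle G,t_1,\dots,t_k\rangle$ is admissible, Theorem~\ref{thm2}(a) gives a retraction $\rho\sigma:L\to G$, which takes solutions to solutions. Suppose that $k<m$ and $L=H$. Then the map $\sigma$ constructed above is a homomorphism on $H$. The path of length 4 from $o$ to $h_so$ has no runs, so $\sigma(h_s)=h_s$. Hence $g_1=\sigma(g_1)=\sigma\eta(V_1)=V_1$ in $P$, which is false.

(c) A solution in $G$ gives solutions in $H$ and in $G^{\ab}$. Conversely, suppose that an equation \eqref{std} is solvable in $H$.

For a compact surface $S$, let $e(S)$ be the sum of $2-\chi(\wht S')$ over its components $S'$, where the hat means that all boundary circles are capped with disks. This is the rank of the intersection form on $H_1(S;\mathbb Z/2)$. Now let $S$ be the connected surface with $k$ boundary circles and $e(S)=e$, which is orientable for the first form in \eqref{std} and nonorientable for the second.

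Let $Z_G$ be a presentation complex of $G$, and let $Z_F$ be a wedge of $m$ circles. Attach a 2-cell to $Z_G\vee Z_F$ along each $R_i$ to obtain a complex $Z$ with fundamental group $H$. The solution gives a map $S\to Z$ that sends the boundary circles to loops in $Z_G$ representing $c_1,\dots,c_k$. By transversality, we may assume that disjoint disks $D_1,\dots,D_b$ in the interior of $S$ are mapped by the characteristic maps of the cells of $R_{i_1},\dots,R_{i_b}$, and that the rest of $S$ is mapped to $Z_G\vee Z_F$. Choose such a map with the least $b$. If $b=0$, collapsing $Z_F$ gives a solution in $G$. Assume that $b\ge1$.

We may also assume that, outside the disks, the preimage of the midpoints of the circles of $Z_F$ consists of disjoint arcs and circles. The arcs pair off the letters of the words $V_{i_t}$ written around the disks. No arc joins the same occurrence of a letter in $V_i$ on two disks with the same index $i$. Indeed, these disks would be mirror images across the arc. The boundary of a neighborhood of the two disks and the arc would then be nullhomotopic in $Z_G\vee Z_F$, and $b$ could be decreased.

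Let $S_1$ be a regular neighborhood of all the disks and arcs, and let $S_0$ be the closure of its complement. The ends of the arcs divide the circles $\partial D_t$ into {\em corners}. Every boundary circle of $S_1$ follows corners and arcs alternately. The {\em size} of a corner is the number of corners followed by the circle that passes it. No corner has size 1, because the $V_i$ are cyclically reduced.

Across a sequence of corners of size 2, the arcs match a subword of the periodic word with period $V_{i_t}$ with a subword of one with period $V_{i_{t'}}^{\pm1}$. These are different occurrences, as shown above. By Lemma~\ref{piece}, the subword meets at most $p$ syllables. So $D_t$ has at least $K_{i_t}/p$ corners of size at least 3. There are twice as many corners as arcs, whence
$$
\chi(\wht S_1)=b+\sum_{\text{corners}}\Bigl(\frac1{\text{size}}-\frac12\Bigr)
\le\sum_{t=1}^b\Bigl(1-\frac{K_{i_t}}{6p}\Bigr)\le-n-2d ,
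$$
where $d:=d_{i_1}+\dots+d_{i_b}$ and the last step uses \eqref{Ki}. The surfaces $S_0,S_1$ have disjoint interiors, so $e\ge e(S_0)+e(S_1)$. Consequently,
\begin{equation}\label{gen}
e\ge e(S_0)+2d+n+2 .
\end{equation}
This is impossible if $e\le n$, which proves the second assertion of (c).

Now assume that the equation is also solvable in $G^{\ab}$. Collapsing $Z_F$ gives a map $S_0\to Z_G$. Each boundary circle of $S_1$ then reads the product of those $g_{i_t}^{\pm1}$ that lie in its corners, and each disk contributes exactly once. Multiply the relations in $G$ given by the components of $S_0$, and rearrange the factors by conjugation. We find that $CU$ is a product of $\alpha$ commutators and $\beta$ squares, where $2\alpha+\beta=e(S_0)$. Here $C$ is a product of conjugates of $c_1^{\pm1},\dots,c_k^{\pm1}$, and $U$ is a product of conjugates of $g_{i_1}^{\pm1},\dots,g_{i_b}^{\pm1}$, with one factor for each term.

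Suppose that $S$ is orientable. Then $\beta=0$, and all $c_j$ appear with exponent 1. Solvability in $G^{\ab}$ means that $C\in[G,G]$, so $U\in[G,G]$. By Lemma~\ref{cost}, $C$ is a product of $\alpha+d$ commutators. By \eqref{gen}, $\alpha+d\le e/2$, so the equation is solvable in $G$.

Suppose that $S$ is nonorientable. Solvability in $G^{\ab}$ gives $C\in G^2$, so $U\in G^2$. By Lemma~\ref{cost}, $C$ is a product of $\alpha$ commutators and $\beta+d$ squares. By \eqref{gen}, we can add trivial squares to bring their number to $e-2\alpha\ge1$. This yields a map $S\to Z_G$ whose boundary circles read $c_1^{\pm1},\dots,c_k^{\pm1}$. On a connected nonorientable surface, any boundary circle can be reversed by a homeomorphism that fixes the others. So the signs are immaterial, and the equation is solvable in $G$.

(d) Since $V_i\in U_i[F,F]$, the group $H^{\ab}$ is the quotient of $G^{\ab}\times F^{\ab}$ by the relations $g_i=U_i$. The first $m$ of them identify $h_s$ with $g_s$. The others then hold in $G^{\ab}$, by the choice of the $U_i$. Thus $G^{\ab}\to H^{\ab}$ is an isomorphism. An equation solvable in $H$ is therefore solvable in $G^{\ab}$, and part (c) applies. \qed
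\medskip

{\em Proof of Theorem \ref{thm3}.} (a) Every subgroup of $H^{\ab}$ is $m$-generated, so $G^{\ab}\to H^{\ab}$ is not injective. Take $g\in G\cap[H,H]$ with $g\notin[G,G]$. For large $k$, the equation $[x_1,y_1]\cdots[x_k,y_k]=g$ is solvable in $H$ but not in $G$.

(b) The laws of $A_5$ in $m$ variables form a subgroup $N$ of finite index in $F$, namely the intersection of the kernels of all homomorphisms $F\to A_5$. If $|G|>|F:N|$, then some $g\in G\setminus\{1\}$ is the value of a word $w\in N$ on the generators of $H$. Since $w$ is a law of $G$ and $G^{\ab}$ is trivial, the equation $w=g$ is as required.

(c) The free $m$-generated group $B(m,3)$ of exponent 3 is finite, by Burnside's theorem. If $|[G,G]|>|B(m,3)|$, then some $g\in[G,G]\setminus\{1\}$ is a product of cubes in $H$. This element is trivial in $G^{\ab}$, and it is not a product of cubes in $G$. \qed

\end{document}
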